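\documentclass[12pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}
\setlist{nosep,leftmargin=2.2em}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Sig}{\mathsf S}
\newcommand{\Tst}{\mathsf T}

\title{Conclusive Verification Never Lowers Terminal Accuracy:\\
Sharp Bounds on the Risk of a Wrong Cascade}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the social learning model of Cheredina and Lukyanov, an agent with a binary
signal can buy a public test that sometimes proves state one. They compare
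learning with and without the test in particular specifications. We make the
comparison for every prior, signal precision, success probability, cost, and
bounty. Verification never raises the ex ante probability of a wrong terminal
action. It can raise the error in either state. At priors where actions alone are
informative, the factor is below $3$ in state one and below $9/5$ in state zero,
and neither constant can be improved. With false positives the ex ante guarantee
holds if a positive finding is worth at least two private signals, and this
threshold is sharp. For arbitrary tests the ex ante error rises by a factor below
$3/2$, which is also best possible. For asymmetric binary signals we give a
necessary and sufficient condition for the guarantee.
\end{abstract}

\noindent\textit{Keywords:} Information cascades, Social learning, Costly
verification, Hard evidence\par
\noindent\textit{JEL classification:} D83; D82; C73

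\section{Introduction}

Suppose that hospitals decide one after another whether to withdraw a drug that
may be contaminated. Each has some experience with the drug and sees what the
others have done. An assay can detect the contaminant, although it sometimes
misses it, and a regulator rewards the hospital that reports a detection. Every
assay adds to the public record. A negative result may also settle opinion,
however, and then the experience of later hospitals never enters that record. Is
the final consensus more reliable because the assay exists?

\citet{CL} study this question in a model with two states and signals of
precision $q$. An agent can pay $c$ for a public test that proves state one with
probability $p$ when that state is true. Proof earns her a bounty $V$. At an even
prior with $(p,c,V)=(1/2,7/10,2)$, they show for every $q$ that verification
removes the error in state zero, raises it in state one, and lowers it on average
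(their Proposition~5.11). They also compute both errors at an even prior on the
curve $(1-p)q=1-q$ (their Theorem~5.12).

Theorem~\ref{thm:main} makes the comparison on the whole parameter space. The ex
ante error never rises. This includes specifications in which optimistic cascades
survive and specifications in which both conditional errors are positive. The
theorem also says how much harm can be done in each state. Take $q=3/4$ and an
even prior. Without a test the state-one error is $1/13$, and in the example of
Cheredina and Lukyanov it is about $0.1415$. Its supremum over all $(p,c,V)$ is
$5/24$. Over all precisions, and all priors at which actions alone are
informative, the supremum of the ratio is $3$. The state-zero error can rise as
well, although never at an even prior. We find its supremum at every prior and
precision.

One might expect the ex ante result to follow from the value of additional
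information. It does not. A larger bounty, which makes more agents willing to
test, can lower both accuracy and the probability of proof. A test with false
positives can be worse than no test, and so can a conclusive test when signals are
asymmetric. We find the sharp threshold on the strength of a positive finding and
the largest loss that any test can cause (Theorem~\ref{thm:noisy}). We also
determine exactly which binary signals preserve the guarantee
(Theorem~\ref{thm:asym}).

The proofs start from the model without a test. Between the two cascade regions,
its error equals the value of a search problem and is therefore concave. We then
use the incentives of the agents. Someone who tests cannot be close to a cascade,
because an agent at the edge of a cascade declines the same offer. A finding that
ends learning must therefore be fairly strong.

Section~\ref{sec:lit} reviews earlier work. Sections~\ref{sec:model}
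and~\ref{sec:who} describe the model and the decision to test.
Section~\ref{sec:main} compares the errors, and Section~\ref{sec:ext} treats noisy
tests, asymmetric signals, and private costs. The longer proofs are in
Appendix~\ref{app}.

\section{Related literature}\label{sec:lit}

The model, the description of its traps, and the use of entry odds to convert
state-zero probabilities into state-one probabilities come from \citet{CL}.
Lemmas~\ref{lem:limit} and~\ref{lem:who} adapt their arguments to general tests.
They also observe that accuracy improves at an even prior whenever no optimistic
cascade can be reached. Our comparison needs neither restriction. Their extensions
to false positives and private costs concern who tests and whether testing stops.
We compare terminal accuracy in both extensions.

Cascades originate with \citet{Banerjee} and \citet{BHW}. The latter note that a
release of public information can leave some agents worse off. \citet{Pastine}
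find that a more accurate asymmetric signal can make a wrong cascade more likely,
and \citet{LSB} obtain a related nonmonotonicity for noisy observations.
\citet{Sato} show that the Blackwell order on private signals generally fails to
rank payoffs in social learning, although it does rank them for binary signals and
generic binary decision problems. \citet{Lu} study one public signal shown to all
agents from the start. Here public evidence arrives only when a privately informed
agent buys it. The work of \citet{MFP} and \citet{Ali} on costly private
information asks when learning is complete. Our question concerns the size of the
error when it is not.

Our proof that the benchmark is concave uses the interchange argument of discrete
search theory \citep{Matula,Black}. The view of herding as a single-person
experimentation problem appears in \citet{SST}.

\section{Model}\label{sec:model}

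Agents $t=1,2,\dots$ try to match a fixed state $\theta\in\{0,1\}$. The prior
probability of state one is $\pi\in(0,1)$, and the prior odds are
$O=\pi/(1-\pi)$. Each agent receives a high or a low signal, which is correct with
probability $q\in(1/2,1)$. She may then buy a test at cost $c>0$. It succeeds with
probability $p\in(0,1]$ in state one and never in state zero, and success pays her
$V\geq0$. Finally she takes an action and earns one if it matches the state. Her
decision to test, the finding, and the action are public. All draws are
independent given the state. Ties are resolved in favor of action one and against
testing. Once the state is proved, everyone acts on it. We call this the
\emph{baseline model} and put
\[
 \Lambda=\frac{q}{1-q},\qquad K=1+\Lambda+\Lambda^2,\qquad r=1-p .
\]
Subscripts on $\Pr$ and $\E$ indicate the state.

We state the lemmas for a \emph{general model}, which is used in
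Section~\ref{sec:ext}. A high signal multiplies the odds by $A>1$ and a low signal
divides them by $B>1$. The state-zero probability of a high signal is
$\alpha=(B-1)/(AB-1)$, so that
\begin{equation}\label{eq:mean}
 \alpha A+(1-\alpha)/B=1 .
\end{equation}
The test has finitely many findings, whose distribution differs between the
states. The payment may depend on the finding. Let $Z\in[0,\infty]$ be the
likelihood ratio of the finding in favor of state one. Then $\E_0Z\leq1$. In the
baseline model $A=B=\Lambda$, $\alpha=1-q$, and $Z=r$ almost surely in state zero.
We write $z$ for public odds and $y$ for private odds, and define
\[
 \Sig f(z)=\alpha f(Az)+(1-\alpha)f(z/B),\qquad \Tst f(y)=\E_0 f(yZ).
\]

An action taken without a test reveals the signal exactly when $z$ lies in the
\emph{band} $[1/A,B)$. Positive finite odds outside the band form a \emph{trap} if
neither signal type tests there. It is a lower trap if $z<1/A$ and an upper trap
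if $z\geq B$. The odds never leave a trap. Away from the traps there are two
possibilities.
\begin{itemize}
\item At most one type tests. The signal is then revealed. The public odds move to
the agent's private odds $y$ if she abstains and to $yZ$ if she tests.
\item Both types test. The odds move to $zZ$. The action then reveals the signal
if $zZ$ is in the band and reveals nothing otherwise.
\end{itemize}

Let $L$ and $U$ be the events of entering a lower and an upper trap. The two
conditional errors are $e_1=\Pr_1(L)$ and $e_0=\Pr_0(U)$. The \emph{terminal
error} is the limit of the ex ante probability that agent $t$ acts wrongly. In
state zero the public odds $O_t$ form a nonnegative supermartingale, with a limit
$O_\infty$. For the process started at $z$, put
\[
 E(z)=\E_0\min\{1,O_\infty\}\leq\min\{1,z\}.
\]

\begin{lemma}\label{lem:limit}
In state zero, almost surely either a trap is reached or $O_\infty=0$. The
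terminal error equals $(1-\pi)E(O)=\pi e_1+(1-\pi)e_0$, and
$Oe_1=\E_0[O_\infty;L]$.
\end{lemma}

\begin{proof}
Fix a finding with likelihood ratio $\zeta<1$, and draw a potential finding for
every agent. Away from the traps, a low signal together with this potential
finding multiplies the odds by at most $\max\{1/B,\zeta\}<1$. In state zero the
pair occurs infinitely often. A convergent path that is never trapped therefore
tends to zero.

An agent's action is optimal given her information, and hence given the public
history $h$ that includes her record. Her error probability is thus
\[
 \sum_h\min\{\pi{\Pr}_1(h),(1-\pi){\Pr}_0(h)\}=(1-\pi)\E_0\min\{1,O_{t+1}\},
\]
which converges to $(1-\pi)E(O)$. A history that ends at finite odds $z$ has
$\Pr_1(h)=\Pr_0(h)z/O$. Summing over first entries into a lower trap gives the
last claim and $E(O)=e_0+Oe_1$.
\end{proof}

A star denotes the \emph{benchmark}, in which no test is available. Off the band
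$E^*(z)=\min\{1,z\}$. For $A=B=\Lambda$ the gambler's ruin formula gives
\begin{equation}\label{eq:bench}
 (e_0^*,e_1^*)=
 \begin{cases}
 (0,\,1),&\pi<1-q,\\
 (1/K,\,(\Lambda+1)/K),&1-q\leq\pi<1/2,\\
 ((\Lambda+1)/K,\,1/K),&1/2\leq\pi<q,\\
 (1,\,0),&q\leq\pi .
 \end{cases}
\end{equation}
Hence $E^*=M_-$ on $[1/\Lambda,1)$ and $E^*=M_+$ on $[1,\Lambda)$, where
\begin{equation}\label{eq:lines}
 M_-(z)=\frac{1+(\Lambda+1)z}{K},\qquad M_+(z)=\frac{\Lambda+1+z}{K}.
\end{equation}

\section{Who tests near a cascade?}\label{sec:who}

Let $v_\theta$ be the expected payment for a test in state $\theta$. An agent with
private odds $y$ tests exactly when
\begin{equation}\label{eq:gain}
 G(y)=\min\{1,y\}-\E_0\min\{1,yZ\}+v_0+v_1y-c(1+y)>0 .
\end{equation}
This is her net gain multiplied by $1+y$. Let $z_L\leq1/A$ be the supremum of the
lower traps and $z_U\geq B$ the infimum of the upper traps. Put $z_L=0$ or
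$z_U=\infty$ if there are none.

\begin{lemma}\label{lem:who}
\begin{enumerate}[label=(\roman*)]
\item Nobody tests at private odds in $[z_L/B,Az_L]$ or in $[z_U/B,Az_U]$.
\item Under the baseline test, put $\ell=Az_L$. Then $0<\ell\leq1$, and an agent
with $y\leq1$ tests exactly when $y>\ell$. The lower traps are the odds $z<1/A$
with $z\leq z_L$. If an agent with $ry\geq1$ tests, so does every agent with
higher odds.
\item Under the baseline test, for any $p$ and $h>0$, some $(c,V)$ makes the
testing set $(h,\infty)$. For $p<1$ and $0<\ell<1$, the choice $V=0$,
$c=p\ell/(1+\ell)$ makes it $(\ell,u)$ with $1<u<1/r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $G$ is continuous, and it is convex on each of $(0,1]$ and
$[1,\infty)$. By continuity it is nonpositive at $z_L/B$ and at $Az_L\leq1$.
Convexity gives the first interval in (i), and the second is analogous. Under the
baseline test, $G(y)=(p+pV-c)y-c$ for $y\leq1$ and $G(y)=(pV-c)y-c$ for
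$ry\geq1$. This gives (ii). As a function of the belief $y/(1+y)$, the net gain
has successive slopes $p(1+V)$, $p(1+V)-2$, and $pV$. For large $V$ it is strictly
increasing, and $c$ can place its zero anywhere. For $V=0$ its zeros are at odds
$\ell$ and $u=(1-c)/(r+c)$.
\end{proof}

When $A=B=\Lambda$ we have $z_L/\Lambda\leq\Lambda^{-2}$ and
$\Lambda z_U\geq\Lambda^2$. Part (i) then implies the following fact.
\begin{equation}\label{eq:far}
 \text{If an agent with }\Lambda^{-2}\leq y\leq\Lambda^2\text{ tests, then }
 z_L<y/\Lambda\text{ and }z_U>\Lambda y .
\end{equation}

\section{The errors with and without verification}\label{sec:main}

Table~\ref{tab} shows what the worst choice of test, cost, and bounty can do in
each state at $q=3/4$. At the prior $1/3$ either error can exceed its benchmark.
No specification makes both do so.

\begin{table}[htbp]
\centering\small
\caption{Benchmark and worst-case errors at $q=3/4$}\label{tab}
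\smallskip
\begin{tabular}{@{}ccccc@{}}\toprule
 &\multicolumn{2}{c}{State 1}&\multicolumn{2}{c}{State 0}\\
\cmidrule(lr){2-3}\cmidrule(l){4-5}
Prior&No test&Supremum&No test&Supremum\\\midrule
$1/5$&$1$&$1$&$0$&$4/121$\\
$1/3$&$4/13$&$5/12$&$1/13$&$13/121$\\
$1/2$&$1/13$&$5/24$&$4/13$&$4/13$\\
$3/4$&$0$&$1/9$&$1$&$1$\\\bottomrule
\end{tabular}
\end{table}

To state the general result, let $g_j=(\Lambda^j-1)/(\Lambda^5-1)$ and define
\[
 \bar e_1=
 \begin{cases}
 1-q+\dfrac{1-q}{\Lambda O},&1-q\leq\pi<\frac12,\\[1.8ex]
 (1-q)^2+\dfrac{1-q^2}{\Lambda O},&\frac12\leq\pi<q,\\[1.8ex]
 \dfrac1{\Lambda O},&q\leq\pi,
 \end{cases}
 \qquad
 \Psi(k)=
 \begin{cases}
 0,&k\leq-4,\\
 g_2/K,&-4<k\leq-3,\\
 g_2(\Lambda+1)/K,&-3<k\leq-2,\\
 g_{\lceil k\rceil+3},&-2<k\leq1,\\
 1,&1<k .
 \end{cases}
\]

\begin{theorem}\label{thm:main}
Consider the baseline model with any precision $q$ and prior $\pi$.
\begin{enumerate}[label=(\roman*)]
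\item For all $(p,c,V)$,
\[
 \pi e_1+(1-\pi)e_0\ \leq\ \pi e_1^*+(1-\pi)e_0^* .
\]
The inequality is strict if $\pi<q$ and a test is bought with positive
probability.
\item If $\pi\geq1-q$, then $e_1<\bar e_1$ for all $(p,c,V)$. If in addition
$\pi\notin(1/2,q)$, then $\sup_{p,c,V}e_1=\bar e_1$.
\item $\sup_{p,c,V}e_0=\max\{e_0^*,\Psi(\log_\Lambda O)\}$.
\end{enumerate}
\end{theorem}

For $\pi<1-q$ the benchmark error in state one is already one.

\begin{corollary}\label{cor}
If $1-q\leq\pi<q$, then $e_1<3e_1^*$ and $e_0<\frac95e_0^*$. Neither constant can
be lowered. At an even prior, $e_0\leq e_0^*$ and
\begin{equation}\label{eq:three}
 \sup_{p,c,V}\frac{e_1}{e_1^*}=3-\frac{(1-q^2)(2q-1)}{q}.
\end{equation}
\end{corollary}

\begin{proof}
For $\pi<1/2$ we have $\bar e_1\leq2(1-q)<2e_1^*$. On $[1/2,q)$ the ratio
$\bar e_1/e_1^*$ is largest at $\pi=1/2$. There it equals $(2+1/q)(1-q+q^2)$,
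which is the right side of \eqref{eq:three} and tends to $3$ as $q\to1/2$ or
$q\to1$.

Put $N=1+\Lambda+\dots+\Lambda^4$. For $1-q<\pi<1/2$ the ratio $\Psi/e_0^*$ is
$K^2/N>1$. It is smaller at the other priors in $[1-q,q)$. The identity
$9N-5K^2=(\Lambda-1)^2(4\Lambda^2+7\Lambda+4)$ shows that $K^2/N<9/5$, with
convergence to $9/5$ as $q\to1/2$. At $\pi=1/2$ the ratio is
$K^2/[N(\Lambda+1)]<1$.
\end{proof}

\subsection{The benchmark as a search problem}

Imagine an observer who sees one signal at a time. Before each signal she commits
either to stop and choose one if it is high, or to stop and choose zero if it is
low. If $f$ is her continuation error, the two commitments give
\[
 Q_1f(z)=\alpha+(1-\alpha)f(z/B),\qquad Q_0f(z)=\alpha f(Az)+(1-\alpha)z/B .
\]
In the band, the benchmark agents follow her optimal policy.

\begin{lemma}\label{lem:concave}
There is a concave, nondecreasing function $\varphi$ on $[0,\infty)$ such that
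$0\leq\varphi(z)\leq\min\{1,z\}$, $\varphi=\min\{Q_0\varphi,Q_1\varphi\}$, and
\begin{equation}\label{eq:rec}
 \varphi(z)=Q_0\varphi(z)\ \text{ for }z\leq B/A,\qquad
 \varphi(z)=Q_1\varphi(z)\ \text{ for }z\geq B/A .
\end{equation}
It equals $E^*$ on the band.
\end{lemma}

\begin{proof}
Let $f_0(z)=\min\{1,z\}$ and $f_{n+1}=\min\{Q_0f_n,Q_1f_n\}$. By \eqref{eq:mean}
each $f_n$ lies between $0$ and $f_0$. Each is concave and nondecreasing. The
iteration is a contraction in the supremum norm, so it converges to a fixed point
$\varphi$ with the same properties.

We show by induction that $Q_1f_n\leq Q_0f_n$ for $z\geq B/A$ and that the reverse
holds for $z\leq B/A$. For $n=0$, compare both sides with $\alpha+(1-\alpha)z/B$,
which equals $Q_0f_0$ in the first range and $Q_1f_0$ in the second. For any $f$,
equation \eqref{eq:mean} gives
\[
 Q_1Q_0f(z)-Q_0Q_1f(z)=\alpha(1-\alpha)(1-Az/B).
\]
If $z\geq B/A$, the induction hypothesis at $Az$ and this identity yield
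\[
 Q_0f_{n+1}(z)=Q_0Q_1f_n(z)\geq Q_1Q_0f_n(z)\geq Q_1f_{n+1}(z).
\]
For $z\leq B/A$, use the hypothesis at $z/B$ and exchange the two operators. This
proves \eqref{eq:rec}.

Now take $z$ in the band. If $z<B/A$, a low signal starts a lower cascade in the
benchmark and a high signal keeps the odds in the band. If $z\geq B/A$, a high
signal starts an upper cascade and a low signal keeps them in the band. Thus $E^*$
also solves \eqref{eq:rec} on the band, where the bounded solution is unique.
\end{proof}

When $A=B=\Lambda$, formula \eqref{eq:lines} and concavity show that $\varphi$ is
strictly increasing on $[0,\Lambda]$. They also give
\begin{equation}\label{eq:key}
 \varphi(1)=\frac{\Lambda+2}{K}>\frac1\Lambda .
\end{equation}

\subsection{Why accuracy cannot fall}

Call $y$ a \emph{testing point} if an agent with private odds $y$ tests, or if
both types test at public odds $y$.

\begin{lemma}\label{lem:compare}
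Let $J$ be an interval that contains the band and no trap. Define $F=\varphi$ on
$J$ and $F(z)=\min\{1,z\}$ elsewhere. If $\Tst F(y)\leq F(y)$ at every testing
point, then $F(O_t)$ is a supermartingale in state zero and $E\leq F\leq E^*$.
\end{lemma}

\begin{proof}
We first check that $\Sig F\leq F$. Off $J$ this follows from $F\leq\min\{1,z\}$
and Jensen's inequality. If $z\in J$ and $z<B/A$, then $Az\in J$, so
$\Sig F(z)\leq Q_0\varphi(z)=F(z)$. If $z\in J$ and $z\geq B/A$, then $z/B\in J$,
so $\Sig F(z)\leq Q_1\varphi(z)=F(z)$.

Consider public odds $z$ that are not a trap. If at most one type tests, the
hypothesis shows that the expected next value of $F$ is at most $\Sig F(z)$. If
both test, the inequality $\Sig F\leq F$ shows that it is at most $\Tst F(z)$. In
either case it is at most $F(z)$. On the traps $F(z)=\min\{1,z\}$, so
Lemma~\ref{lem:limit} and Fatou's lemma give $E\leq F$. Finally, $F=E^*$ on the
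band and $F\leq\min\{1,z\}=E^*$ off it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
For later use we prove the weak inequality for any binary signal with
$\varphi(1)\geq1/A$. By \eqref{eq:key} this includes the baseline model. Let $J$
consist of the positive odds below $B$ that are not traps. Every testing point has
$y>\ell$, and we need $F(ry)\leq F(y)$. If $y\geq B$, then $F(y)=1$. Otherwise
$y\in J$. If also $ry\in J$, the claim follows because $\varphi$ is nondecreasing.
If $ry\notin J$, then
\begin{equation}\label{eq:chain}
 F(ry)=ry\leq\frac{\ell}{A}\leq\frac{\min\{1,y\}}{A}
 \leq\min\{1,y\}\,\varphi(1)\leq\varphi(y).
\end{equation}
The last step uses concavity and monotonicity. Lemma~\ref{lem:compare} now gives
$E\leq F\leq E^*$.

We turn to strictness in the baseline model. The argument just given yields
$F(ry)<F(y)$ at every testing point with $ry<\Lambda$. Let $\pi<q$, and drive the
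model and the benchmark with the same signals. They agree until the first public
odds $z$ at which some type tests, and $z<\Lambda^2$. It suffices to show that
$E(z)<E^*(z)$ at any such $z$.

If $z<1/\Lambda$, the possibility of proof makes the state-zero mean of the next
odds smaller than $z$. Hence $E(z)<z=E^*(z)$. If $1/\Lambda\leq z<1$, both private
odds are below $\Lambda$, so the first step in Lemma~\ref{lem:compare} is strict.
If $z\geq1$ and there is no upper trap, then
$E(z)\leq1/\Lambda<\varphi(1)\leq E^*(z)$.

Suppose finally that $z\geq1$ and that an upper trap exists. The high type in that
trap abstains at private odds of at least $\Lambda^2$. By
Lemma~\ref{lem:who}(ii), every tester with $y<\Lambda^2$ therefore has $ry<1$. For
$z<\Lambda$ the first step is again strict. For $\Lambda\leq z<\Lambda^2$, a low
signal leads to odds $z/\Lambda$ if the agent abstains, and to at most
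$rz<\Lambda$ if she tests. Since $F<1$ below $\Lambda$, we get $E(z)<1=E^*(z)$.
\end{proof}

\subsection{The worst case in each state}

A wrong cascade is most likely in state one when the public enters it just below
odds $1/\Lambda$. A run of initial low signals prevents this from happening on
every history.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Every lower trap lies below $1/\Lambda$, so Lemma~\ref{lem:limit} gives
$Oe_1<1/\Lambda$. This is the bound for $\pi\geq q$. In the band, let $n=1$ if
$O<1$ and $n=2$ otherwise, and put $w=O/\Lambda^n<1/\Lambda$. Give the first $n$
agents low signals. If one of them tests, the first to do so has private odds in
$[\Lambda^{-2},O/\Lambda]$. Then \eqref{eq:far} gives
$Oe_1\leq z_L<O/\Lambda^2\leq w$. If none tests, the odds reach $w$ with
state-zero probability $q^n$, and from there $\E_0[O_\infty;L]\leq w$. In both
cases
\[
 Oe_1<q^nw+(1-q^n)/\Lambda=O\bar e_1 .
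\]

For sharpness, use the testing set $(h,\infty)$ of Lemma~\ref{lem:who}(iii) and
let $h\uparrow1$. The lower traps are then $z\leq h/\Lambda$.

If $O\geq\Lambda$, take $r=h/(\Lambda O)$. Both types of the first agent test, and
failure leads to the trap $h/\Lambda$. Thus $Oe_1=h/\Lambda$.

If $1/\Lambda\leq O<1$, take $h>O$ and $r=h/(\Lambda^2O)$. A low signal leads to
the trap $O/\Lambda$. A high signal leads to a test, and its failure to the trap
$h/\Lambda$. Thus $Oe_1=qO/\Lambda+(1-q)h/\Lambda$.

If $O=1$, take $r=h/\Lambda$ and work in state zero. Two low signals lead to the
trap $\Lambda^{-2}$. A low signal followed by a high one leads to the trap
$h/\Lambda$. Fix $j\geq1$. For $h$ close enough to one, $j$ high signals followed
by a low one lead to the trap $h^j/\Lambda$. Hence
\[
 \liminf_{h\uparrow1}e_1\geq\frac{q^2}{\Lambda^2}
 +\frac1\Lambda\Bigl[q(1-q)+\sum_{j\geq1}(1-q)^jq\Bigr]=\bar e_1 .\qedhere
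\]
\end{proof}

On the curve $r\Lambda=1$, Theorem~5.12 of \citet{CL} gives $e_1\leq\Lambda^{-2}$.
The last construction has $r\Lambda=h$, arbitrarily close to that curve. At
$q=3/4$, the error is at most $1/9$ on the curve and approaches $5/24$ next to it.

In state zero the harm has a different source. A weak test can keep signals
visible at pessimistic beliefs, which gives the public another chance to reach the
upper cascade. This effect is limited. If both types test at a pessimistic belief,
they act alike after a failure and their signals are hidden again. At most four
consecutive steps of the signal walk can remain active, which explains the
gambler's ruin probabilities $g_j$. Appendix~\ref{app:zero} proves part (iii).

\subsection{Raising the bounty}

Part (i) compares verification with its absence. It does not extend to a
comparison between two bounties.

\begin{proposition}\label{prop:bounty}
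Let $q=2/3$, $\pi=1/2$, $p=4/5$, and $c=2$. Raising $V$ from $13/4$ to $7/2$
strictly raises the terminal error and strictly lowers the probability of proof.
\end{proposition}

\begin{proof}
Since $p(1+V)>2$, the testing set is $(h,\infty)$. Substitution in \eqref{eq:gain}
gives $2<h<4$ for the smaller bounty and $1<h<2$ for the larger. In both cases
there is no upper trap, and the lower traps are $z<1/2$. Hence $e_1=E(1)$ and
$E(1/2)=E(1)/3+1/6$. With the larger bounty,
$E(1)=\frac13\cdot\frac25+\frac23E(1/2)$, so $e_1=11/35$. With the smaller,
\[
 E(1)=\tfrac13E(2)+\tfrac23E(1/2),\qquad E(2)=\tfrac13E(4/5)+\tfrac23E(1).
\]
Since $E\leq1/2$ everywhere, $e_1=[1+E(4/5)]/5\leq3/10<11/35$. In state one the
process reaches proof or a trap almost surely \citep[Theorem~5.9]{CL}, so proof
has probability $1-e_1$ in that state.
\end{proof}

\section{Robustness and extensions}\label{sec:ext}

\subsection{Tests that can mislead}

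Keep $A=B=\Lambda$ and allow any test of the general model. An example is a binary
test that is positive with probability $p$ in state one and $\eta<p$ in state
zero. Its positive finding has $Z=p/\eta$.

\begin{theorem}\label{thm:noisy}
\begin{enumerate}[label=(\roman*)]
\item Suppose that no finding has $1<Z<\Lambda^2$, or that every finding has
$1/\Lambda\leq Z\leq\Lambda$. Then the terminal error is at most its benchmark for
every prior, cost, and payment rule.
\item Both thresholds are sharp. For each $\rho\in(\Lambda,\Lambda^2)$, some
binary test with $p/\eta=\rho$ raises the terminal error at some prior and cost,
with no payment. For $\rho$ slightly above $\Lambda$, so does the test with
likelihood ratios $\rho$ and $1/\rho$.
\item For every test, prior, cost, and payment rule, the terminal error is at most
\[
 \gamma=1+\frac{\Lambda^2(\Lambda-1)}{(\Lambda+1)^2(2\Lambda+1)}<\frac32
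\]
times its benchmark. For each $q$ this factor is best possible, and
$\gamma\to3/2$ as $q\to1$.
\end{enumerate}
\end{theorem}

A harmful test stops learning just outside the band, where private signals would
have carried the odds further. A favorable finding worth two signals goes far
enough to compensate. A finding worth at most one signal cannot take a tester
across the nearest edge of a trap region. The proof is in
Appendix~\ref{app:noisy}. The upper bound in Theorem~\ref{thm:main}(ii) also holds
for every test, since its proof uses only Lemma~\ref{lem:limit}
and~\eqref{eq:far}.

\subsection{Asymmetric signals}

Return to the baseline test and let $A,B>1$ be arbitrary. The number
$\varphi(1)$ is the sum of the two benchmark errors at an even prior.

\begin{theorem}\label{thm:asym}
The terminal error is at most its benchmark for all $(\pi,p,c,V)$ if and only if
$\varphi(1)\geq1/A$. This condition holds whenever $A\geq B$. For fixed $A$, the
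worst-case ratio of the two terminal errors tends to infinity as $B\to\infty$.
\end{theorem}

\begin{proof}
Sufficiency was shown in \eqref{eq:chain}. Suppose that $\varphi(1)<1/A$ and
choose $r$ strictly between these numbers. Take $O=1/A$ and a testing set
$(\ell,u)$ with $\max\{rA,1/B\}<\ell<1$. The first agent tests only after a high
signal. In state zero her record leads to one of the traps $r$ and $1/(AB)$. Hence
\[
 \frac{E(O)}{E^*(O)}
 =\frac{\alpha r+(1-\alpha)/(AB)}{\alpha\varphi(1)+(1-\alpha)/(AB)}>1 .
\]
If $A\geq B$, then \eqref{eq:rec} and concavity give
$\varphi(1)\geq\alpha+(1-\alpha)\varphi(1)/B$. By \eqref{eq:mean} this is
$\varphi(1)\geq1/A$. Finally, applying $\varphi\leq Q_0\varphi$ repeatedly and
using $\alpha A<1$ gives $\varphi(1)\leq A^{-n}+n/B$ for every $n$. As
$B\to\infty$ we therefore have $\varphi(1)\to0$ and $\alpha\to1/A$. With $r$ fixed,
the displayed ratio diverges.
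\end{proof}

For example, $(A,B)=(2,4)$ gives $\varphi(1)=118/307<1/2$. With this signal even a
test without false positives can lower accuracy.

\subsection{Private costs}

Suppose that each agent in the baseline model privately observes her own cost
before deciding whether to test. Costs are nonnegative, identically distributed,
and independent of each other and of all other variables. A decision to test can
now reveal the signal in part, and learning need not stop at a finite date.

\begin{proposition}\label{prop:costs}
For every cost distribution and all $(q,\pi,p,V)$, the terminal error is at most
its benchmark.
\end{proposition}

The proof, in Appendix~\ref{app:costs}, replaces $\varphi$ below the band by a
larger function that allows for partial revelation.

\section{Conclusion}

With symmetric binary signals, an opportunity to prove one state never makes the
eventual action less accurate on average. It can shift errors between the states,
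within the limits of Theorem~\ref{thm:main}. The guarantee rests on a
quantitative fact. A test that ends learning must supply at least as much accuracy
as the signals it displaces. This can fail when the unfavorable signal is the
stronger one, or when a favorable finding is worth less than two signals.

Some questions remain open. For priors strictly between $1/2$ and $q$ we have an
upper bound on the state-one error but have not found its exact supremum.
Theorem~\ref{thm:noisy} gives sharp thresholds and the exact worst case, but it
does not classify every noisy test as harmless or harmful. Our comparisons also
leave aside testing costs and the mistakes made before learning ends.

\appendix
\section{Remaining proofs}\label{app}

\subsection{The error in state zero}\label{app:zero}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
All probabilities are in state zero. We measure public odds by $k=\log_\Lambda z$.
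If a test is perfect, its failure sends $k$ to $-\infty$, where all functions
below are zero.

\smallskip\noindent\emph{Upper bound.}
Let $f\geq0$ be nondecreasing and equal to one on the upper traps. Suppose that
\begin{equation}\label{eq:super}
 f(k)\geq qf(k-1)+(1-q)f(k+1)
\end{equation}
at every $k$ where the record reveals the signal. A failure only lowers the odds,
so $f(k_t)$ is a supermartingale and $e_0\leq f$ at the prior.

If $\ell=1$, every $k<-1$ is a trap. The benchmark probability $e_0^*$, as a
function of $k$, then has the required properties. Hence $e_0\leq e_0^*$.

Now let $\ell<1$ and put $\lambda=\log_\Lambda\ell$. An agent with odds one tests,
so every upper trap has $k>1$. Every $k\leq\lambda-1$ is a lower trap. For
$\lambda+1<k\leq-1$ both types test and choose zero after failure, so the signal
is not revealed. Put $m=\min\{\lambda,-2\}$ and define $f$ by
\[
 \begin{array}{c|cccccc}
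 k&(-\infty,m-1]&(m-1,m]&(m,-1]&(-1,0]&(0,1]&(1,\infty)\\\hline
 f(k)&0&g_1&g_2&g_3&g_4&1
 \end{array}
\]
No signal is revealed for $k\leq m-1$ or for $m+1<k\leq-1$. On the intervals
$(m-1,m]$, $(m,m+1]$, $(-1,0]$, and $(0,1]$, inequality \eqref{eq:super} follows
from $g_j=qg_{j-1}+(1-q)g_{j+1}$ for $j=1,2,3,4$. For $k>1$ it is immediate. This
proves $e_0\leq\Psi(k)$ for $k>-2$.

Take $k\leq-2$. Suppose first that $\lambda\leq-3$. From $k\leq\lambda+1$ one
record cannot raise $k$ above $-1$, and on $(\lambda+1,-1]$ it falls. Thus
$e_0=0$. If $\lambda>-3$, every $k\leq-4$ is a trap, and $\Psi$ satisfies
\eqref{eq:super} with equality on $(-4,-2]$. Hence $\Psi(k_t)$ is a
supermartingale until $k_t$ first exceeds $-2$. At that date $k_t\leq-1$, and the
probability of $U$ is at most $g_2=\Psi(k_t)$. Again $e_0\leq\Psi(k)$.

\smallskip\noindent\emph{Lower bound.}
A prohibitive cost gives $e_0^*$, which settles $k>1$ and $k\leq-4$. For the other
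priors, fix $\lambda\in(-3,-2]$ and put $d=-\log_\Lambda r$. By
Lemma~\ref{lem:who}(iii) we can make the testing set in log odds equal to
$(\lambda,\upsilon)$ with $0<\upsilon<d$. Let $p\to0$, so that $d\to0$.

Fix $x\in(-2,\lambda+1]$. Suppose that $k=x+i-\varepsilon$, where $i$ is an
integer and $\varepsilon\geq0$ and $d$ are small. For $i=-1,0$ only the high type
tests. For $i=1,2$ only the low type tests. The values $i=-2$ and $i=3$ are a
lower and an upper trap. At each date before absorption the signal is therefore
revealed, $i$ moves by one, and $\varepsilon$ grows by at most $d$. If
$\varepsilon$ starts at a value tending to zero with $p$, this description holds
for any fixed number of dates once $p$ is small. The gambler's ruin formula gives
\begin{equation}\label{eq:ruin}
 \liminf_{p\to0}e_0\geq g_{i+2}.
\end{equation}
Taking $\lambda=-2$ proves the lower bound for $-2<k\leq1$.

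For $-4<k\leq-2$, let $k'$ be whichever of $k$ and $k+1$ lies in $(-3,-2]$, and
take $\lambda\in(-3,k')$. At or just below $k'-1$ and $k'$, only the high type
tests. At or below $k'-2$ the public is trapped. The probability of arriving just
below $k'+1$ therefore tends to $(\Lambda+1)/K$ from $k'$ and to $1/K$ from
$k'-1$. The point of arrival lies in $(\lambda+1,-1]$. From there $k$ falls in
steps of $d$ until it enters $(\lambda+1-d,\lambda+1]$. Apply \eqref{eq:ruin} with
$x=\lambda+1$ and $i=0$. The product of the two probabilities is $\Psi(k)$.
\end{proof}

\subsection{General tests}\label{app:noisy}

For $0<a<1<b$, let $C_{a,b}$ be the affine function with $C_{a,b}(a)=a$ and
$C_{a,b}(b)=1$. Its slope lies in $(0,1)$. Note that
$M_-=C_{\Lambda^{-2},\Lambda}$ and $M_+=C_{1/\Lambda,\Lambda^2}$. Put
\[
 \Delta=C_{1/\Lambda,\Lambda}(1)-\varphi(1)
 =\frac{2}{\Lambda+1}-\frac{\Lambda+2}{K}
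 =\frac{\Lambda(\Lambda-1)}{(\Lambda+1)K}.
\]
Since $\varphi(1/\Lambda)=(2\Lambda+1)/(\Lambda K)$, we have
\begin{equation}\label{eq:gamma}
 \gamma=1+(1-q)\Delta/\varphi(1/\Lambda).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:noisy}(i)]
We apply Lemma~\ref{lem:compare}. At points outside $J$ its hypothesis follows
from Jensen's inequality. By Lemma~\ref{lem:who}(i), no testing point lies in
$[z_L,\Lambda z_L]$ or $[z_U/\Lambda,z_U]$. Indeed, at public odds in the first
interval the low type abstains, and in the second the high type does.

Suppose that $1/\Lambda\leq Z\leq\Lambda$. Let $J$ be the union of the band and
$(z_L,z_U)$. A testing point in $J$ has $\Lambda z_L<y<z_U/\Lambda$, so $yZ\in J$.
Concavity of $\varphi$ gives $\Tst F(y)\leq F(y)$.

Suppose instead that $Z\notin(1,\Lambda^2)$. Let $J$ be the union of the band and
$(z_L,\Lambda)$, and let $y\in J$ be a testing point. Then $z_L<y/\Lambda$. Since
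$\E_0Z\leq1$, it suffices to find a nondecreasing affine $M$ with
$M(y)=\varphi(y)$ and $M\geq F$ on $[0,y]\cup[\Lambda^2y,\infty)$.

For $y\geq1$ take $M=M_+$. It dominates $\varphi$ everywhere, it dominates $z$ for
$z\leq1/\Lambda$, and it is at least one for $z\geq\Lambda^2$.

For $y<1$ take the secant of $\varphi$ through $y$ and $\Lambda y$. Its slope lies
in $[0,1]$, and it dominates $\varphi$ outside $(y,\Lambda y)$. Every affine
function satisfies $\Sig M=M$. Comparing this with \eqref{eq:rec} at $y$ gives
$M(y/\Lambda)=y/\Lambda$, so $M(z)\geq z$ for $z\leq z_L$. It remains to show that
$M\geq1$ for $z\geq\max\{\Lambda,\Lambda^2y\}$. If $y\geq1/\Lambda$, then
\eqref{eq:rec} at $\Lambda y$ gives $M(\Lambda^2y)=1$. If $y<1/\Lambda$, concavity
shows that $M(1)\geq M_-(1)$ and that $M$ is at least as steep as $M_-$. Hence
$M(\Lambda)\geq M_-(\Lambda)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noisy}(ii)]
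Take a binary test with likelihood ratios $\rho>\Lambda$ and $\zeta<1/\Lambda$.
Any such pair is obtained from $\eta=(1-\zeta)/(\rho-\zeta)$ and $p=\rho\eta$.
With no payment, the gain $G(y)/(1+y)$ is single-peaked with a unique maximum at
$y=1$. A suitable cost therefore confines testing to an arbitrarily small
neighborhood of one. Let $O=1/\Lambda$. The first agent tests only after a high
signal, and all three possible posteriors $\Lambda^{-2}$, $\zeta$, and $\rho$ are
traps. Hence
\begin{equation}\label{eq:harm}
 E(O)-E^*(O)=(1-q)\bigl[C_{\zeta,\rho}(1)-C_{1/\Lambda,\Lambda^2}(1)\bigr].
\end{equation}
The number $C_{a,b}(1)$ is continuous in $(a,b)$ and strictly decreasing in $b$.
Thus \eqref{eq:harm} is positive if $\rho<\Lambda^2$ and $\zeta$ is close to
$1/\Lambda$. For $\zeta=1/\rho$ and $\rho\downarrow\Lambda$ it tends to
$(1-q)\Delta>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noisy}(iii)]
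The last limit and \eqref{eq:gamma} show that no factor below $\gamma$ is valid.
Off the band $E\leq E^*$, so it remains to prove the bound on the band.

If $z_L\leq a$ and $b\leq z_U$, then $O_\infty\notin(a,b)$ by
Lemma~\ref{lem:limit}. Outside $(a,b)$ we have $\min\{1,z\}\leq C_{a,b}(z)$.
Consequently
\begin{equation}\label{eq:chord}
 E\leq C_{a,b},\qquad \Tst E\leq C_{a,b}.
\end{equation}
We also need the two inequalities
\begin{equation}\label{eq:two}
 C_{1/\Lambda,\Lambda y}(y)-M_+(y)\leq\Delta\quad(y\geq1),\qquad
 C_{z/\Lambda,\Lambda}(z)-M_-(z)\leq z\Delta\quad(0<z\leq1).
\end{equation}
The first is an equality at $y=1$. The derivative of its left side is
$(\Lambda-1)^2/(\Lambda^2y-1)^2-1/K$, which is at most $(\Lambda+1)^{-2}-1/K<0$.
The second follows from the first and the identity
$C_{a,b}(z)=zC_{1/b,1/a}(1/z)$.

Put $\delta=E-E^*$. Fix $z\in[1/\Lambda,1)$ and $y=\Lambda z$. We combine
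\eqref{eq:far}, \eqref{eq:chord}, and \eqref{eq:two} with $\delta\leq0$ off the
band. At public odds $z$ there are three cases.
\begin{itemize}
\item The low type tests. Then $z_L<\Lambda^{-2}$, so $E(z)\leq M_-(z)$ and
$\delta(z)\leq0$.
\item Only the high type tests. Then $z_U>\Lambda y$, so
$\delta(z)\leq(1-q)\Delta$.
\item Neither tests. Then $\delta(z)\leq(1-q)\delta(y)$.
\end{itemize}
At public odds $y$ there are three corresponding cases.
\begin{itemize}
\item The high type tests. Then $z_U>\Lambda^2$, so $E(y)\leq M_+(y)$ and
$\delta(y)\leq0$.
\item Only the low type tests. Then $z_L<z/\Lambda$, so $\delta(y)\leq qz\Delta$.
\item Neither tests. Then $\delta(y)\leq q\delta(z)$.
\end{itemize}
Together these give $\delta(z)\leq\max\{(1-q)\Delta,\,q(1-q)\delta(z)\}$, and so
$\delta(z)\leq(1-q)\Delta$. Since $z>1-q$, they then give
$\delta(y)\leq qz\Delta=(1-q)y\Delta$. Finally, $E^*(z)\geq\varphi(1/\Lambda)$ and
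$E^*(y)/y\geq\varphi(\Lambda)/\Lambda=\varphi(1/\Lambda)$. By \eqref{eq:gamma},
$\delta/E^*\leq\gamma-1$ at both points.
\end{proof}

\subsection{Private costs}\label{app:costs}

\begin{proof}[Proof of Proposition~\ref{prop:costs}]
The terminal error is still $(1-\pi)E(O)$, by the same calculation as in
Lemma~\ref{lem:limit}. The probability of testing is nondecreasing in private odds
on $(0,1]$. Let $\ell$ be the infimum of the odds in this interval at which it is
positive, with $\ell=1$ if there are none. Put $m=\max\{\ell,1/\Lambda\}$, and let
$M$ be the line through $(m/\Lambda,m/\Lambda)$ and $(1,\varphi(1))$. Its slope
lies in $(0,1)$. It dominates $M_-$ on $[0,1]$ and equals $M_-$ if $m=1/\Lambda$.
Define
\[
 F(z)=\min\{z,M(z)\}\quad(z<1/\Lambda),\qquad F(z)=E^*(z)\quad(z\geq1/\Lambda).
\]
Then $F\leq E^*$ everywhere and $F(z)\leq\min\{z,M(z)\}$ on $[0,1]$. The number
\[
 M(1/\Lambda)=\frac1\Lambda-(1-\varphi(1))\frac{1-m}{\Lambda-m}
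\]
is convex in $m$ and is at most $M_-(m)$ at $m=1/\Lambda$ and at $m=1$. It is
therefore at most $M_-(m)$ in between. Since $F$ is nondecreasing on each side of
$1/\Lambda$, it follows that $F(ry)\leq F(y)$ for all $y\geq\ell$.

We check that $F(O_t)$ is a supermartingale in state zero. At $z\geq\Lambda$ we
have $F(z)=1$. At $z<1/\Lambda$ the next odds are below one, and we apply Jensen's
inequality to $\min\{z,M(z)\}$. In the band every abstention reveals the signal.
If failures reveal it too, the expected next value of $F$ is at most
$\Sig F(z)\leq\Sig E^*(z)=F(z)$.

Otherwise both types test with positive probability and act alike after failure,
which requires $rz<1/\Lambda$. If $z<1$, then $\ell<1/\Lambda$. In this case
$F\leq M_-$ everywhere, with equality at $z$, which suffices. If $z\geq1$, let
$w_0$ and $w_1$ be the state-zero probabilities of a test after a low and after a
high signal, taken jointly with that signal. Since $F$ is at most the identity,
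the failed record contributes at most
\[
 w_0rz/\Lambda+w_1r\Lambda z\ \leq\ w_0\Lambda^{-2}+w_1
 \ \leq\ w_0E^*(z/\Lambda)+w_1E^*(\Lambda z).
\]
Adding the abstentions again gives at most $\Sig E^*(z)=F(z)$.

It remains to show that $F(O_t)\to\min\{1,O_\infty\}$. This is clear if
$O_\infty=0$. The difference $O_t-\E_0[O_{t+1}\mid\text{history}]$ equals $pO_t$
times the conditional state-one probability of a test, and these differences have
a finite sum almost surely. On $\{O_\infty>0\}$ both types' testing probabilities
therefore tend to zero. An abstention in the band moves the odds by a factor
$\Lambda^{\pm1}$. By the conditional Borel--Cantelli lemma, the odds visit the
band only finitely often. If they end above it, then $F(O_t)=1$ eventually. If
they end below it, the vanishing testing probability of the high type forces
$\Lambda O_\infty\leq\ell\leq m$, and so $F(O_t)\to O_\infty$. Bounded convergence
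gives $E\leq F\leq E^*$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Ali(2018)]{Ali}
Ali, S.N. (2018). Herding with costly information.
\textit{Journal of Economic Theory} 175, 713--729.

\bibitem[Banerjee(1992)]{Banerjee}
Banerjee, A.V. (1992). A simple model of herd behavior.
\textit{Quarterly Journal of Economics} 107(3), 797--817.

\bibitem[Bikhchandani et~al.(1992)]{BHW}
Bikhchandani, S., Hirshleifer, D., Welch, I. (1992). A theory of fads, fashion,
custom, and cultural change as informational cascades.
\textit{Journal of Political Economy} 100(5), 992--1026.

\bibitem[Black(1965)]{Black}
Black, W.L. (1965). Discrete sequential search.
\textit{Information and Control} 8, 159--162.

\bibitem[Cheredina and Lukyanov(2025)]{CL}
Cheredina, D., Lukyanov, G. (2025). Verification and the risk of a wrong cascade.
arXiv:2508.20538.

\bibitem[Le et~al.(2017)]{LSB}
Le, T.N., Subramanian, V.G., Berry, R.A. (2017). Information cascades with noise.
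\textit{IEEE Transactions on Signal and Information Processing over Networks}
3(2), 239--251.

\bibitem[Lu et~al.(2026)]{Lu}
Lu, Z., Wang, W., Yu, Y., Wang, X., Li, Z., Liu, Z., Ananiadou, S. (2026). One AI
signal, many human judgments: A Bayesian cascade analysis of AI-based credibility
indicators in online information spread. arXiv:2608.30311.

\bibitem[Matula(1964)]{Matula}
Matula, D. (1964). A periodic optimal search.
\textit{American Mathematical Monthly} 71(1), 15--21.

\bibitem[Mueller-Frank and Pai(2016)]{MFP}
Mueller-Frank, M., Pai, M.M. (2016). Social learning with costly search.
\textit{American Economic Journal: Microeconomics} 8(1), 83--109.

\bibitem[Pastine and Pastine(2006)]{Pastine}
Pastine, I., Pastine, T. (2006). Signal accuracy and informational cascades.
Working paper.

\bibitem[Sato and Shimizu(2025)]{Sato}
Sato, H., Shimizu, K. (2025). Value of information in social learning.
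arXiv:2503.05015.

\bibitem[Smith et~al.(2021)]{SST}
Smith, L., S{\o}rensen, P.N., Tian, J. (2021). Informational herding, optimal
experimentation, and contrarianism.
\textit{Review of Economic Studies} 88(5), 2527--2554.

\end{thebibliography}
\end{document}
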